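\documentclass[preprint,1p,11pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{frontmatter}

\title{Inverting time encoding machines: A short proof from the area of a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time encoding machine represents a signal by a sequence of instants. Gontier
and Vetterli proved that on a shift-invariant subspace such a machine is
invertible when its gaps are at most $T<\tau$, for an explicit threshold $\tau$,
and that a simple iteration recovers the signal at the rate $(T/\tau)^k$. We give
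a short, self-contained proof with the same hypotheses, threshold and rate. The
sharp sampling estimate, usually drawn from Wirtinger's inequality, is obtained
in one chain of inequalities from $p^2+q^2\ge 2pq$ and the area of a quarter
disc. It needs no Fourier series, trigonometric identity or integration by parts.
The same estimate handles crossing and integrate-and-fire machines.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A signal $f(t)$ can be recorded by reading its amplitude on a clock, or by noting
the instants at which it meets a known test function. Devices of the second kind
are called time encoding machines. Lazar and T\'oth \cite{LT} showed how to invert
such a machine on band-limited signals. Gontier and Vetterli \cite{GV} treated
shift-invariant subspaces. Their main theorem gives a threshold $\tau$, computed
from the generator of the space, such that gaps of length at most $T<\tau$ allow
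exact reconstruction with error $(T/\tau)^k\|f\|$ after $k$ steps.

The shortest route to this theorem that we know of is Gr\"ochenig's \cite{Gr}.
One compares $f$ with a step function built from its samples, bounds the
difference by $\|f'\|$, bounds $\|f'\|$ by $\|f\|$, and iterates. The last two
steps are routine. The difficulty lies in the first bound, which is needed with
its exact constant $T/\pi$, and for which one invokes Wirtinger's inequality.
This is done in \cite{GV}, and it remains the method of later work on gap
conditions \cite{AGH,GK,Se}, including the recent \cite{Ga}.

Where does the constant $\pi$ come from? The standard proofs take it from the
lowest eigenfunction of an interval, through a Fourier expansion or a
trigonometric weight. In this note it is the area of the unit disc. If the error
$u$ goes from $0$ to its largest size $M$, then the integral of
$|u'|\sqrt{M^2-u^2}$ is at least the area $\pi M^2/4$ of a quarter disc, and the
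inequality $p^2+q^2\ge2pq$ turns this into the required bound. We keep
Gr\"ochenig's outline and put this observation at its center. We also dispense
with the reproducing kernel estimates and the dual generator used in \cite{GV}.
The argument relies only on Plancherel's theorem, orthogonal projection, and the
basic properties of $H^1(\R)$.

Completing a square against a function of $u$ alone is an old device, and we claim
no credit for it. It belongs to Benson's method for integral inequalities of
Wirtinger type \cite{Be}, and it is the step that gives the lower bound in the
theory of Modica and Mortola \cite{MM}. Our contribution is the resulting proof of
the sampling theorem. We are not aware of an earlier use of the device for this
purpose.

Section \ref{sec:tem} recalls the two kinds of machines, and Section
\ref{sec:siss} proves the one lemma needed about shift-invariant subspaces.
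Section \ref{sec:main} contains the disc estimate, the main theorem, a comparison
with earlier proofs, and the integrate-and-fire case. Section \ref{sec:ext}
records what the argument gives on other spaces.

\section{Time Encoding Machines}
\label{sec:tem}

All signals are real valued. We write $\|\cdot\|$ and $\bra\cdot\mid\cdot\ket$ for
the norm and the scalar product of $L^2(\R)$. The definitions below are those of
\cite{GV}.

\begin{definition}
A sequence $\{t_n\}_{n\in\Z}$ is \emph{$T$-dense} if $0<t_{n+1}-t_n\le T$ for all
$n$ and $t_n\to\pm\infty$ as $n\to\pm\infty$. A \emph{time encoding machine} (TEM)
assigns an increasing sequence $\{t_n\}$ to each signal of a given class. It is
\emph{$T$-dense} if all its outputs are, and \emph{invertible} if the output
determines the signal.
\end{definition}

\begin{definition}
Let $\Phi_n$ be continuous test functions, each determined by the times $t_i$ with
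$i<n$. A \emph{crossing TEM} takes for $t_n$ the first time $t>t_{n-1}$ at which
$f(t)=\Phi_n(t)$. An \emph{integrate-and-fire TEM} takes the first time
$t>t_{n-1}$ at which $\int_{t_{n-1}}^t f=\Phi_n(t)$.
\end{definition}

We use only one consequence of these rules. The output reveals the numbers
$\Phi_n(t_n)$, which are the values $f(t_n)$ in the first case and the integrals
$\int_{t_{n-1}}^{t_n}f$ in the second.

\section{Shift-Invariant Subspaces}
\label{sec:siss}

Recall that $H^1(\R)$ is complete for the norm
$\|g\|_{H^1}^2=\|g\|^2+\|g'\|^2$, that its elements are locally absolutely
continuous, and that $\sup|g|\le\|g\|_{H^1}$. With the convention
$\hat\mu(\omega)=\int\mu(t)e^{-i\omega t}\,dt$, put
\[
  G_\mu(\omega)=\Bigl(\sum_{k\in\Z}|\hat\mu(\omega+2k\pi)|^2\Bigr)^{1/2},
  \qquad \mu\in L^2(\R).
\]

\begin{definition}
Let $E$ be the class of generators $\lambda\in H^1(\R)$ such that
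$0<A\le G_\lambda\le B<\infty$ almost everywhere, for some constants $A$ and $B$,
and
\[
  \tau:=\pi\,\essinf_\omega\frac{G_\lambda(\omega)}{G_{\lambda'}(\omega)}>0 .
\]
The \emph{shift-invariant subspace} generated by $\lambda\in E$ is
\[
  V^2(\lambda)=\Bigl\{\sum_{k\in\Z}c_k\lambda(\cdot-k)\ :\ c\in\ell^2(\Z)\Bigr\}.
\]
\end{definition}

The essential infimum is at least the pointwise infimum written in \cite{GV}, so
using it can only strengthen the results. The next lemma is standard. Its
derivative bound is credited in \cite[Lemma 4.2]{GV} to Chen, Han and Jia.

\begin{lemma}\label{le:space}
If $\lambda\in E$, then $V^2(\lambda)$ is closed in $L^2(\R)$ and contained in
$H^1(\R)$, and
\[
  \|g'\|\le\frac{\pi}{\tau}\,\|g\|\qquad\text{for all } g\in V^2(\lambda).
\]
\end{lemma}

\begin{proof}
Let $c$ be finitely supported and $\hat c(\omega)=\sum_kc_ke^{-ik\omega}$. Since
$\hat c$ is $2\pi$-periodic, Plancherel's theorem gives
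\[
  \Bigl\|\sum_kc_k\mu(\cdot-k)\Bigr\|^2
  =\frac1{2\pi}\int_0^{2\pi}|\hat c|^2\,G_\mu^2\,d\omega .
\]
Take $\mu=\lambda$ and $\mu=\lambda'$, and use
$G_{\lambda'}\le(\pi/\tau)G_\lambda$. For $g=\sum_kc_k\lambda(\cdot-k)$ we get
\[
  A\|c\|_{\ell^2}\le\|g\|\le B\|c\|_{\ell^2},
  \qquad \|g'\|\le(\pi/\tau)\|g\| .
\]
For any $c\in\ell^2$ the series therefore converges in $H^1$, hence uniformly, and
these inequalities pass to the limit. The first two make $V^2(\lambda)$ isomorphic
to $\ell^2$, so it is closed.
\end{proof}

We denote by $P$ the orthogonal projection of $L^2(\R)$ onto $V^2(\lambda)$. No
formula for $P$ will be needed.

\section{Inverting Time Encoding Machines on Shift-Invariant Subspaces}
\label{sec:main}

\subsection{The disc estimate}

Fix a $T$-dense sequence $\{t_n\}$ and let $s_n=(t_{n-1}+t_n)/2$. We call
$[s_n,t_n]$ and $[t_n,s_{n+1}]$ \emph{half-gaps}. They have length at most $T/2$,
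and they cover $\R$ with disjoint interiors.

\begin{lemma}\label{le:disc}
Let $g\in H^1(\R)$. Suppose that, in the interior of each half-gap $I$, the
function $h$ is constant and equal to a value taken by $g$ on $I$. Then
\[
  \|g-h\|\le\frac T\pi\,\|g'\| .
\]
\end{lemma}

\begin{proof}
Put $a=\pi/T$. On a half-gap $I$, let $u$ be $g$ minus the constant value of $h$,
and let $M=\max_I|u|$. Then $u$ vanishes at one point of $I$ and equals $\pm M$ at
some point of $I$. Hence
\begin{equation}\label{eq:disc}
\begin{split}
  \int_I\bigl(u'^2+a^2(M^2-u^2)\bigr)\,dt
  &\ \ge\ 2a\int_I|u'|\sqrt{M^2-u^2}\,dt\\
  &\ \ge\ 2a\int_0^M\sqrt{M^2-y^2}\,dy
   \ =\ 2a\,\frac{\pi M^2}{4}\ \ge\ a^2M^2|I| .
\end{split}
\end{equation}
The first step is $p^2+q^2\ge2pq$. The second is the substitution $y=u(t)$ between
the two points just named. It needs no monotonicity, because $u$ is absolutely
continuous and $\sqrt{M^2-y^2}$ has a $C^1$ primitive on $[-M,M]$. The last step is
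$a|I|\le\pi/2$.

Subtracting $a^2M^2|I|$ from both ends leaves $a^2\int_Iu^2\le\int_Ig'^2$. Now sum
over the half-gaps.
\end{proof}

\subsection{Invertibility of crossing machines}

The nearest-sample approximation associated with $\{t_n\}$ is
\[
  Vg=\sum_{n\in\Z}g(t_n)\,\one_{[s_n,s_{n+1})} .
\]
We can now prove the main theorem of \cite{GV}, which is Theorem 1 there.

\begin{theorem}\label{th:main}
Let $\lambda\in E$ and $T<\tau$. For every $T$-dense sequence $\{t_n\}$ and every
$f\in V^2(\lambda)$, the iterates
\begin{equation}\label{eq:iter}
  f_1=PVf,\qquad f_{k+1}=f_1+(Id-PV)f_k
\end{equation}
satisfy
\[
  \|f-f_k\|\le\Bigl(\frac T\tau\Bigr)^k\|f\|,\qquad k\ge1 .
\]
Every $T$-dense crossing TEM with inputs in $V^2(\lambda)$ is invertible, and
\eqref{eq:iter} reconstructs its input from its output $\{t_n\}$.
\end{theorem}

\begin{proof}
For $g\in V^2(\lambda)$, Lemmas \ref{le:disc} and \ref{le:space} give
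\[
  \|g-Vg\|\le\frac T\pi\|g'\|\le\frac T\tau\|g\| .
\]
In particular $Vg\in L^2(\R)$. The linear map $R=Id-PV$ of $V^2(\lambda)$ into
itself satisfies $Rg=P(g-Vg)$, so $\|R\|\le T/\tau$. By \eqref{eq:iter}, we have
$f-f_1=Rf$ and $f-f_{k+1}=R(f-f_k)$, which proves the error bound.

If $\{t_n\}$ is the output of a crossing TEM with input $f$, it determines the
operator $V$ and the values $f(t_n)=\Phi_n(t_n)$. It thus determines $Vf$, every
$f_k$, and $f=\lim_kf_k$.
\end{proof}

The proof is now complete, and we compare it with earlier ones. On one half-gap,
Lemma \ref{le:disc} amounts to Wirtinger's inequality for a function with a zero,
so \eqref{eq:disc} should be set against the usual proofs of that inequality. The
Fourier proof rescales the interval, reflects the function twice to make it
periodic, and compares the expansions of the function and of its derivative. The
other classical proof \cite[Chapter VII]{HLP}, which is followed in
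\cite[Lemma 4.1]{GV}, rescales to $[0,\pi/2]$, expands $(u'-u\cot t)^2$ and
integrates by parts. Its weight is singular at the zero of $u$, so a complete
account must also show that $u(t)^2\cot t\to0$ there. In \eqref{eq:disc} the weight
$\sqrt{M^2-u^2}$ is bounded. There is no rescaling, reflection, expansion or
boundary term, and the position of the zero is irrelevant. In addition, the
separate proof of continuity and bounded point evaluation in
\cite[Lemma 3.2]{GV} is unnecessary, since both follow from
$V^2(\lambda)\subset H^1(\R)$.

A sharp inequality of this kind cannot be avoided altogether, because Theorem
\ref{th:main} implies one. Let $\lambda\ne0$ belong to $H^1(\R)$ and be supported
in $[0,1]$. Parseval's identity on $[0,1]$ gives $G_\lambda=\|\lambda\|$ and
$G_{\lambda'}=\|\lambda'\|$, so $\tau=\pi\|\lambda\|/\|\lambda'\|$. For $t_n=n$ we
have $V\lambda=0$, and the theorem forces $\tau\le1$. This is the sharp inequality
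$\pi\|\lambda\|\le\|\lambda'\|$.

The same example shows that $T=\tau$ cannot be allowed. For
$\lambda(t)=\sin(\pi t)\one_{[0,1]}(t)$ we have $\tau=1$. Every signal in
$V^2(\lambda)$ meets the test function $\sqrt{|\sin\pi t|}$ at each integer, and at
most twice between consecutive integers. The resulting crossing TEM, numbered so
that $t_0=0$, is $1$-dense. Yet the inputs $0$ and $-\lambda$ both produce the
output $t_n=n$.

\subsection{Integrate-and-fire machines by duality}

The passage to integrate-and-fire machines by duality comes from \cite{LT,GV}.
Lemma \ref{le:disc} supplies all the estimates it requires. By Lemma
\ref{le:space}, point evaluations are bounded on $V^2(\lambda)$. For each $x$ there
is thus a $K_x\in V^2(\lambda)$ with $g(x)=\bra K_x\mid g\ket$ for all
$g\in V^2(\lambda)$. Put
\[
  Zf=\sum_{n\in\Z}\Bigl(\int_{t_n}^{t_{n+1}}f\Bigr)K_{s_{n+1}} .
\]
The following is Theorem 2 of \cite{GV}.

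\begin{theorem}\label{th:if}
Let $\lambda\in E$ and $T<\tau$. Every $T$-dense integrate-and-fire TEM with inputs
in $V^2(\lambda)$ is invertible. The iteration \eqref{eq:iter}, with $Z$ in place
of $V$, satisfies $\|f-f_k\|\le(T/\tau)^k\|f\|$.
\end{theorem}

\begin{proof}
Let $\gamma=T/\tau$ and $f,g\in V^2(\lambda)$, and set
$Wg=\sum_ng(s_{n+1})\one_{[t_n,t_{n+1})}$. Lemma \ref{le:disc} applies to $h=Wg$,
so $\|g-Wg\|\le\gamma\|g\|$.

For a finite set $N\subset\Z$, let $Z_Nf$ be the corresponding part of the series
$Zf$, and let $U_N=\bigcup_{n\in N}[t_n,t_{n+1})$. Then
\[
  \bra Z_Nf\mid g\ket=\bra f\one_{U_N}\mid Wg\ket,
  \qquad\text{so}\qquad
  \|Z_Nf\|\le(1+\gamma)\,\|f\one_{U_N}\| .
\]
The series therefore converges in $V^2(\lambda)$, and
$\bra Zf\mid g\ket=\bra f\mid Wg\ket$. It follows that
\[
  \bra f-Zf\mid g\ket=\bra f\mid g-Wg\ket\le\gamma\,\|f\|\,\|g\| .
\]
Taking $g=f-Zf$ shows that $R=Id-PZ=Id-Z$ has norm at most $\gamma$ on
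$V^2(\lambda)$. The output of the machine determines the operator $Z$ and the
function $Zf$, and we conclude as in Theorem \ref{th:main}.
\end{proof}

For band-limited signals, Thao and Rzepka \cite{TR} use a different iteration,
based on alternating projections. It converges without any gap condition, but its
limit is guaranteed to be the input only when uniqueness is known from another
source, such as Theorem \ref{th:if}.

\section{Extensions}
\label{sec:ext}

The proofs of Theorems \ref{th:main} and \ref{th:if} use shift invariance only
through Lemma \ref{le:space}. They therefore also give the general statement with
which \cite{GV} closes (Theorem 4 there).

\begin{theorem}
Let $F$ be a closed subspace of $H^1(\R)$ on which $\|g'\|\le C\|g\|$. If
$T<\pi/C$, then every $T$-dense crossing or integrate-and-fire TEM with inputs in
$F$ is invertible, and the corresponding iteration satisfies
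$\|f-f_k\|\le(CT/\pi)^k\|f\|$.
\end{theorem}

\begin{proof}
The $L^2$ and $H^1$ norms are equivalent on $F$, so $F$ is closed in $L^2(\R)$.
Thus $F$ satisfies the conclusions of Lemma \ref{le:space} with $\tau=\pi/C$, and
the two proofs apply word for word.
\end{proof}

\end{document}
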